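\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem 3.1}
\newtheorem*{thmb}{Theorem 5.2}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\ZG}{Z\big(K;(\underline{D}^{2J},\underline{S}^{2J-1})\big)}
\newcommand{\ZW}{Z\big(K(J);(D^2,S^1)\big)}
\newcommand{\ZK}{Z\big(K;(D^2,S^1)\big)}

\begin{document}

\title[Norm equations and the $J$-construction]
{Norm equations for moment-angle complexes and a short proof of the
$J$-construction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

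\begin{abstract}
Bahri, Bendersky, Cohen and Gitler showed that a generalized moment-angle
complex over $K$ is equivariantly homeomorphic to the ordinary moment-angle
complex over a larger complex $K(J)$. A short proof is given. Each space is
cut out by one equation for each minimal non-face of $K$, and a radial change
of variables turns one system of equations into the other. The existence of
the toric manifolds $M(J)$ and their description as orbit spaces are then
obtained without induction or the evaluation of determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simplicial complex $K$ on $[m]=\{1,\ldots,m\}$ and a sequence
$J=(j_1,\ldots,j_m)$ of positive integers give rise to two subspaces of
$\C^d$, where $d=j_1+\cdots+j_m$:
\begin{enumerate}
\item the generalized moment-angle complex $\ZG$, in which the vertex $i$
carries a disc of dimension $2j_i$, and
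\item the moment-angle complex $\ZW$, in which that vertex has been replaced
by $j_i$ vertices, each carrying a two-disc.
\end{enumerate}
The torus $T^d$ acts on both by coordinatewise multiplication. So does $T^m$,
through the embedding $\Delta\colon T^m\to T^d$ which repeats the $i$-th
coordinate $j_i$ times. The purpose of this note is to prove the central
theorem of Bahri, Bendersky, Cohen and Gitler, \cite[Theorem 7.5]{bbcg},
directly from the definitions and in the following form.

\begin{thma}
For every $K$ and $J$, there is a homeomorphism
$$\ZW\longrightarrow\ZG$$
which is equivariant for $T^d$, and hence for $T^m$.
\end{thma}

The principal application in \cite{bbcg} begins with a simple $n$-polytope
$P$, having dual complex $K$, and a characteristic map $\lambda$. It is
recovered in Sections \ref{sec:data} and \ref{sec:orbit}. The next statement
collects Theorems 2.4, 3.2 and 9.2 of that paper.

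\begin{thmb}
The complex $K(J)$ is dual to a simple polytope $P(J)$ of dimension $d-m+n$,
and $\lambda(J)$ is a characteristic map for $P(J)$. For the resulting toric
manifold $M(J)$, there is an equivariant diffeomorphism
$$M(J)\longrightarrow\ZG\big/\ker\lambda(J).$$
\end{thmb}

The proof of the first theorem in \cite{bbcg} has three stages. The complex
$K(J)$ is recognized as an iterated simplicial wedge. Maximal simplices are
then followed through each wedge, to identify a polyhedral product over
$K(J)$ with one over $K$ whose pairs are the powers $(X_i,A_i)^{j_i}$.
Finally, polydiscs are exchanged for round discs in the defining colimit.
Shorter routes through the first two stages are known. Ustinovsky
\cite[Lemma 2.2]{ust2} treats $J=(2,\ldots,2)$ by examining which coordinates
of a point lie outside the subspaces $A_i$. Ayzenberg
\cite[Section 4 and Proposition 5.1]{ayz} describes all faces of $K(J)$ by a
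composition of complexes and obtains the identification as a form of
associativity; Vidaurre \cite[Theorem 2.9]{vid} extends this to polyhedral
joins.

Ustinovsky's argument is the closest to the one given here, and the membership
test in Lemma \ref{lem:equations} is the one he uses. Radial rescaling from
one norm to another is classical. The simplification comes from writing the
test as a system of equations in the norms, to which the rescaling applies
directly. It has the following effects.
\begin{enumerate}
\item All three stages are replaced by the single identity \eqref{eqn:key}.
The faces of $K(J)$ need not be found, and no wedge, composed complex, power
of a pair or intermediate polyhedral product appears.
\item The homeomorphism is given by a formula independent of $K$, and the
actions on both sides are the standard linear ones.
\item The regularity of $\lambda(J)$, proved in \cite{bbcg} by an induction
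with three kinds of minors, is read off from Theorem \ref{thm:main}.
\end{enumerate}
The proof of Theorem \ref{thm:main} is complete at the end of Section
\ref{sec:homeo} and quotes no other result.

\section{Equations for moment-angle complexes}\label{sec:equations}

Write $\MF(K)$ for the set of minimal non-faces of $K$. A subset of $[m]$ is
a face exactly when it contains no member of $\MF(K)$, so a complex may be
specified by listing these sets.

\begin{defin}[{\cite[Definition 2.1]{bbcg}}]
For $N\subseteq[m]$, put
$$N(J)=\{(i,s): i\in N,\ 1\le s\le j_i\}.$$
The complex $K(J)$ has vertex set $[m](J)$, and its minimal non-faces are the
sets $N(J)$ with $N\in\MF(K)$.
\end{defin}

A point of $\C^d=\C^{j_1}\times\cdots\times\C^{j_m}$ is written
$z=(z_1,\ldots,z_m)$, with blocks $z_i=(z_{i1},\ldots,z_{ij_i})$. Let
$D^{2j}$ and $S^{2j-1}$ be the unit disc and sphere for the Euclidean norm
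$\|\cdot\|$ on $\C^j$. By definition, $\ZG$ is the union, over $\sigma\in K$,
of the sets
$$D(\sigma)=\{z\in D^{2j_1}\times\cdots\times D^{2j_m}:
z_i\in S^{2j_i-1}\text{ for all }i\notin\sigma\}.$$
The case $J=(1,\ldots,1)$ is the moment-angle complex $\ZK$.

\begin{lem}\label{lem:equations}
A point $z\in\C^d$ lies in $\ZG$ if and only if
$$\max_{i\in[m]}\|z_i\|\le1\qquad\text{and}\qquad
\max_{i\in N}\|z_i\|=1\quad\text{for all }N\in\MF(K).$$
\end{lem}

\begin{proof}
The inequality defines the product of discs. A point of this product lies in
some $D(\sigma)$ exactly when $\{i:\|z_i\|<1\}$ is a face, that is, when this
set contains no $N\in\MF(K)$.
\end{proof}

\section{The equivariant homeomorphism}\label{sec:homeo}

For $w\in\C^j$, put $\|w\|_\infty=\max_s|w_s|$ and define
$$h(w)=\frac{\|w\|_\infty}{\|w\|}\,w\quad(w\ne0),\qquad h(0)=0.$$
Let $H\colon\C^d\to\C^d$ be the map $H(z)=\big(h(z_1),\ldots,h(z_m)\big)$.

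\begin{thm}\label{thm:main}
For every $K$ and $J$, the map $H$ restricts to a homeomorphism
$$\ZW\longrightarrow\ZG$$
which is equivariant for $T^d$, and hence for $T^m$.
\end{thm}

\begin{proof}
The factor $\|w\|_\infty/\|w\|$ is $T^j$-invariant, is constant on rays and
lies between $j^{-1/2}$ and $1$. So $h$ is a $T^j$-equivariant homeomorphism,
with inverse given by the reciprocal factor, and $H$ is a $T^d$-equivariant
homeomorphism of $\C^d$. Since $\|h(w)\|=\|w\|_\infty$, every non-empty
$N\subseteq[m]$ satisfies
\begin{equation}\label{eqn:key}
\max_{i\in N}\|h(z_i)\|\;=\;\max_{(i,s)\in N(J)}|z_{is}|.
\end{equation}
By Lemma \ref{lem:equations}, $H(z)$ lies in $\ZG$ exactly when the left side
is at most $1$ for $N=[m]$ and equals $1$ for all $N\in\MF(K)$. By the same
lemma for the complex $K(J)$ and the sequence $(1,\ldots,1)$, these conditions
on the right side say that $z$ lies in $\ZW$.
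\end{proof}

\begin{rem}
In \cite{bbcg}, the circle action on $D^{2j_i}$ is transported from the
polydisc along a chosen boundary-preserving homeomorphism
$g_i\colon(D^2)^{j_i}\to D^{2j_i}$. The choice $g_i=h$ gives scalar
multiplication. The theorem for any other choice follows on composing $H$
with the product of the maps $g_ih^{-1}$, which preserves each $D(\sigma)$.
\end{rem}

\section{The polytope $P(J)$ and the characteristic map $\lambda(J)$}
\label{sec:data}

Let $P$ be a simple polytope of dimension $n\ge1$ with facets
$F_1,\ldots,F_m$. From now on $K$ is its dual complex: $\sigma\in K$ when
$F_\sigma=\bigcap_{i\in\sigma}F_i$ is non-empty, where $F_\emptyset=P$. Taking
the affine functions which define the facets as coordinates gives
$$P=A\cap\R^m_{\ge0},\qquad F_i=\{y\in P:y_i=0\},$$
for an affine subspace $A\subseteq\R^m$ of dimension $n$.

The model of $P(J)$ below is known; see \cite{ust1} and \cite{glm} for
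doubling and \cite[Sections 3 and 4]{ayz} in general. Its properties are
checked here, so that the theorem of Provan and Billera \cite{pb} used in
\cite{bbcg} is not required.

\begin{construction}
Let $\Sigma\colon\R^d\to\R^m$ add the coordinates in each block, and set
$$P(J)=\Sigma^{-1}(A)\cap\R^d_{\ge0}.$$
\end{construction}

\begin{prop}\label{prop:polytope}
The set $P(J)$ is a simple polytope of dimension $e=d-m+n$. Its facets are
the $d$ sets $F_{is}=\{x\in P(J):x_{is}=0\}$, and its dual complex is $K(J)$.
\end{prop}

\begin{proof}
The set $P(J)$ is bounded and contains a point with all coordinates positive,
because the same is true of $P$. It is therefore a polytope of dimension
$\dim\Sigma^{-1}(A)=e$.

Given $\tau\subseteq[m](J)$, let $\sigma$ consist of those $i$ whose whole
block lies in $\tau$. Then $\Sigma$ maps $\bigcap_{(i,s)\in\tau}F_{is}$ onto
$F_\sigma$: to lift $y$, place $y_i$, for each $i\notin\sigma$, in a
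coordinate of the $i$-th block outside $\tau$, and put zeros elsewhere. So
this intersection is empty exactly when $\sigma$ contains some $N\in\MF(K)$,
that is, when $\tau\notin K(J)$. As every such $N$ has at least two elements,
each $F_{is}$ is non-empty and so contains a vertex.

A point of $P$ has at least $m-n$ non-zero coordinates, so at most $e$
coordinates vanish at a vertex of $P(J)$. On the other hand, that vertex lies
on at least $e$ facets, each of the form $F_{is}$. Hence exactly $e$
coordinates vanish there, and they define $e$ different facets. Thus $P(J)$
is simple and the $F_{is}$ are distinct facets.
\end{proof}

Regard an integer $(n\times m)$-matrix $\lambda$ as a homomorphism
$T^m\to T^n$. It is {\em characteristic\/} for $P$ if, for each $\sigma\in K$,
the columns indexed by $\sigma$ form a basis of a direct summand of $\Z^n$. By
Smith normal form, this says that $\lambda$ is injective on each coordinate
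subtorus
$$T^\sigma=\{t\in T^m:t_i=1\text{ for }i\notin\sigma\},\qquad\sigma\in K.$$
The next criterion is standard for $J=(1,\ldots,1)$, \cite{bp}. Its forward
implication for general $J$ is noted in \cite[Section 4]{bbcg2}.

\begin{lem}\label{lem:free}
For any $J$, the map $\lambda$ is characteristic for $P$ if and only if
$\ker\lambda\subseteq T^m$ acts freely on $\ZG$.
\end{lem}

\begin{proof}
The stabilizer of $z$ in $T^m$ is $T^\sigma$, where $\sigma=\{i:z_i=0\}$. This
set is a face of $K$, and every face arises by taking the other blocks to be
unit vectors.
\end{proof}

Written as a homomorphism $T^d\to T^{d-m}\times T^n$, the matrix $\lambda(J)$
of \cite[Figure 1]{bbcg} is
$$\lambda(J)(t)=\Big(\big(t_{is}t_{i1}^{-1}\big)_{i\in[m],\,2\le s\le j_i},\;
\lambda(t_{11},\ldots,t_{m1})\Big).$$
The first component is trivial exactly on $\Delta(T^m)$, and so
\begin{equation}\label{eqn:kernel}
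\ker\lambda(J)=\Delta(\ker\lambda).
\end{equation}

\begin{prop}\label{prop:char}
If $\lambda$ is characteristic for $P$, then $\lambda(J)$ is characteristic
for $P(J)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:free} and \eqref{eqn:kernel}, $\ker\lambda(J)$ acts freely
on $\ZG$. By Theorem \ref{thm:main}, it acts freely on $\ZW$. Now apply Lemma
\ref{lem:free} to $P(J)$, with the sequence $(1,\ldots,1)$.
\end{proof}

\section{The toric manifolds $M(J)$ as orbit spaces}\label{sec:orbit}

For $p\in P$, put $\sigma(p)=\{i:p\in F_i\}$. Davis and Januszkiewicz
\cite[Section 1.5]{dj} associate to a characteristic map $\lambda$ the toric
manifold
$$M(P,\lambda)=(T^n\times P)\big/\!\sim,$$
where $(g,p)\sim(g',p')$ means that $p=p'$ and
$g^{-1}g'\in\lambda(T^{\sigma(p)})$. It is a smooth $2n$-manifold with a
smooth $T^n$-action; see \cite{bpr} for the smooth structure. The map
$\lambda$ is onto, being injective on an $n$-dimensional subtorus, so it
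identifies $T^m/\ker\lambda$ with $T^n$.

The remaining ingredient is a classical fact which does not involve $J$,
\cite[Section 4]{dj} and \cite[Chapter 6]{bp}. Buchstaber and Panov's proof by
cubical subdivision is recalled for completeness.

\begin{lem}\label{lem:classical}
There is a $T^n$-equivariant homeomorphism
$$M(P,\lambda)\longrightarrow\ZK\big/\ker\lambda.$$
\end{lem}

\begin{proof}
Let $e_\sigma\in[0,1]^m$ be $0$ on $\sigma$ and $1$ elsewhere. Each
$y\in[0,1]^m$ is uniquely a positive convex combination of the $e_\sigma$
along a chain of subsets of $[m]$. This chain runs from $\{i:y_i=0\}$ to
$\{i:y_i<1\}$. So the chains in $K$ triangulate $C=\ZK\cap[0,1]^m$. They also
index the barycentric subdivision of $P$. Sending the barycentre of $F_\sigma$
to $e_\sigma$ therefore gives a simplicial homeomorphism
$\varphi\colon P\to C$, and the zero coordinates of $\varphi(p)$ are those in
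$\sigma(p)$.

The maps $(t,p)\mapsto[\lambda(t),p]$ and $(t,p)\mapsto[t\cdot\varphi(p)]$ are
equivariant surjections from the compact space $T^m\times P$ onto the two
Hausdorff spaces in the statement. Each identifies $(t,p)$ with $(t',p')$
exactly when $p=p'$ and $t^{-1}t'\in T^{\sigma(p)}\cdot\ker\lambda$.
\end{proof}

Following \cite[Section 9]{bbcg}, an orbit space of a moment-angle complex is
given the smooth structure of the corresponding toric manifold. The orbit
space of the generalized complex receives its smooth structure through the
homeomorphism of Theorem \ref{thm:main}. The word ``diffeomorphism'' below has
this meaning, as it does there.

\begin{thm}\label{thm:toric}
Let $\lambda$ be characteristic for $P$. Then $K(J)$ is dual to the simple
polytope $P(J)$ of dimension $d-m+n$, and $\lambda(J)$ is characteristic for
$P(J)$. For $M(J)=M\big(P(J),\lambda(J)\big)$, there is a
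$T^{d-m+n}$-equivariant diffeomorphism
$$M(J)\longrightarrow\ZG\big/\ker\lambda(J).$$
\end{thm}

\begin{proof}
The first two assertions are Propositions \ref{prop:polytope} and
\ref{prop:char}. Lemma \ref{lem:classical} identifies $M(J)$ with
$\ZW\big/\ker\lambda(J)$. The $T^d$-equivariant homeomorphism of Theorem
\ref{thm:main} descends to the orbit spaces, where it is equivariant for
$T^d/\ker\lambda(J)\cong T^{d-m+n}$.
\end{proof}

\begin{rem}
The smooth structure can also be described from $P$, $\lambda$ and $J$ alone.
In \cite{bpr}, it is obtained by presenting $M(J)$ as the quotient by
$\ker\lambda(J)$ of the non-singular intersection of quadrics
$\{z\in\C^d:(|z_{is}|^2)\in P(J)\}$. By the definition of $P(J)$ and
\eqref{eqn:kernel}, that quotient is
$$\big\{z\in\C^d:(\|z_1\|^2,\ldots,\|z_m\|^2)\in P\big\}\big/\ker\lambda.$$
This is the repetition of variables in a system of quadrics which appears in
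\cite{glm} and \cite{ust1}.
\end{rem}

\end{document}
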